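\documentclass[11pt,a4paper]{article}

\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The maximal numbers of $A_3$, $A_4$, $D_4$ and $D_5$ points\\
on a quintic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the maximal numbers of singular points of types $A_3$,
$A_4$, $D_4$ and $D_5$ on a normal complex quintic surface are 13, 11,
9 and 8, respectively. Thus Varchenko's spectral bound is attained for
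$A_3$, $A_4$ and $D_5$, and is missed by 1 for $D_4$. It follows that
the maximal total Milnor number of a quintic with Du Val singularities
is 44. The extremal surfaces are given by explicit equations. The
exclusion of 10 points of type $D_4$ uses a binary code and Milgram's
formula.
\end{abstract}

\section{Introduction}

How many singular points of a given type can a surface of degree $d$ in
$\PP^3$ have? For Du Val singularities on quartics, the Torelli theorem
turns this into a question about lattices. No such translation is
available for quintics, and few exact answers are known. Varchenko's
spectral bound \cite{Varchenko} allows 31 nodes. This number occurs on
Togliatti's quintics, and was first shown to be maximal by Beauville
\cite{Beauville}. For cusps the spectral bound is 20. Borisov and Rito
\cite{BoRi} found quintics with 18 cusps, and Borisov, Rito and Roulleau
\cite{BRR} recently proved that 20 is impossible. So the bound is sharp
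for the first Du Val type and is not sharp for the second.

In this paper we find the exact maximum for the next 3 types, $A_3$,
$A_4$ and $D_4$, and also for $D_5$:
\[
\begin{array}{l|cccc}
 \text{type} & A_3 & A_4 & D_4 & D_5\\ \hline
 \text{spectral bound} & 13 & 11 & 10 & 8\\
 \text{maximal number} & 13 & 11 & 9 & 8
\end{array}
\]
As far as we know, the best previous lower bound for both $A_3$ and
$A_4$ was 10; see \cite{Labs} for a survey of such bounds. It is
realized by the surfaces $x^4\ell=\ell_1\cdots\ell_5$ and
$w^5=\ell_1\cdots\ell_5$, for general linear forms $\ell,\ell_i$.

We give the constructions in Section~\ref{sec:existence}. The quintic
with 11 points of type $A_4$ is a special member of the second family,
in which the 4 critical points of $\ell_1\cdots\ell_5/w^5$ off the
planes come together. Its minimal resolution has maximal Picard number
45. The first quintic with this property, due to Sch\"utt
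\cite{Schuett}, has total Milnor number 36. In our example the 44
exceptional curves and the hyperplane class already span $H^{1,1}$.
The other 3 surfaces are obtained by squaring coordinates, a device that
goes back to B.~Segre and Gallarati (see \cite{Labs}). For $A_3$ the
quotient is a double plane, and the 13 points come from a sextic and a
quintic curve in special position. For $D_4$ and $D_5$ the quotient is
a conic bundle.

In Section~\ref{sec:nonexistence} we exclude 10 points of type $D_4$.
We follow the code method of \cite{Beauville} and the idea, used for
cusps in \cite[\S3.1]{BRR}, that a discriminant can rule out a code of
the smallest conceivable dimension. Here the weights bound the
dimension by 4, while the rank of $H^2$ requires it to be at least 4.
In the resulting equality case, the orthogonal complement of the
exceptional curves and the hyperplane class is twice an even lattice of
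determinant 5. Its signature and its position relative to the
hyperplane class then give opposite values for a Legendre symbol
modulo 5.

Our results do not decide whether a quintic can have 19 cusps, and they
do not improve the bound 8 obtained in \cite{BRR} for the canonical
degree in Beauville's second case.

\medskip
\noindent\textbf{Notations and conventions.}
We work over $\C$. The coordinates of $\PP^3$ are $x,y,z,w$, and
$\equiv$ denotes linear equivalence or congruence. A tacnode of a curve
consists of 2 smooth branches with intersection multiplicity 2. We
identify singularities by their initial forms: if the part of lowest
weighted degree of a power series defines a Du Val singularity, then the
series defines a singularity of the same type \cite[\S12]{AGV}. The dual
of a lattice $N$ is written $N^*$.

\section{Construction of the extremal quintics}\label{sec:existence}

\subsection{A quintic with 11 points of type \texorpdfstring{$A_4$}{A4}}

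\begin{theorem}\label{thm:A4}
Let $\zeta$ be a primitive 5th root of unity. The singular locus of
\[
 \prod_{j=0}^{4}\bigl(w+\zeta^jx+\zeta^{2j}y+\zeta^{3j}z\bigr)=w^5
\]
consists of exactly 11 points of type $A_4$.
\end{theorem}

\begin{proof}
Call the 5 factors $L_j$. They cut 5 lines on the plane $w=0$, and no 3
of these are concurrent, by the Vandermonde determinant. The surface is
smooth at a point lying on only 1 of the lines. At each of the 10 points
$w=L_i=L_j=0$, the functions $w,L_i,L_j$ are local coordinates and the
equation is $L_iL_j\cdot\text{unit}=w^5$. These are $A_4$ points.

Now set $w=1$ and $P(t)=1+xt+yt^2+zt^3$, so that the equation is
$\prod_jP(\zeta^j)=1$. At a singular point, logarithmic differentiation
gives $\sum_j\zeta^{jk}/P(\zeta^j)=0$ for $k=1,2,3$. By Fourier
inversion, $1/P(\zeta^j)=\alpha+\beta\zeta^j$ for some $\alpha,\beta$.
The polynomial $(\alpha+\beta t)P(t)-1$ has 5 roots and degree at most
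4. Hence it is zero and $P$ is constant. Only the origin can therefore
be singular.

Near the origin the equation is $\sum_j\log P(\zeta^j)=0$. Give $x,y,z$
the weights $1,2,3$. The coefficient of $t^n$ in $\log P(t)$ has weight
$n$, and summation over $j$ retains only the multiples of 5. The
initial form is thus 5 times the coefficient of $t^5$, which is
\[
 -yz+x^2z+xy^2-x^3y+\tfrac15x^5=\tfrac15x^5-(y-x^2)(z-xy).
\]
So the origin is an $A_4$ point.
\end{proof}

\subsection{A quintic with 13 points of type \texorpdfstring{$A_3$}{A3}}

Let $\ell,c,q\in\C[y,z,w]$ be nonzero forms of degrees $1,3,5$. Put
\begin{equation}\label{eq:even}
 F=\ell x^4+2cx^2+q,\qquad B=c^2-\ell q,\qquad\text{so that}\qquad
 \ell F=(\ell x^2+c)^2-B.
\end{equation}
The point $(1:0:0:0)$ is a smooth point of $Y=\{F=0\}$. We project from
it to the plane with coordinates $y,z,w$, and use the same letter for a
ternary form and the curve it defines.

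\begin{lemma}\label{lem:local}
Every singular point of $Y$ lies over a singular point of $q$ or of $B$.
Let $p$ be a point of the plane with $\ell(p)\ne0$. The singular locus
of $Y$ over $p$ consists of
\begin{itemize}
\item[\rm(a)] 2 points of type $A_3$, if $B$ has a tacnode at $p$ and
$c(p)\neq0$;
\item[\rm(b)] 1 point of type $A_3$, if $q$ has a tacnode at $p$ and
$c(p)\neq0$;
\item[\rm(c)] 1 point of type $A_3$, if both $q$ and $B$ have a node at
$p$.
\end{itemize}
\end{lemma}

\begin{proof}
A singular point with $x=0$ is a singular point of $q$. At a singular
point with $x\ne0$ we have $\ell x^2+c=F_x/4x=0$, so $B$ is singular by
\eqref{eq:even}.

In case (a) there are 2 points over $p$, both with $x\neq0$. At each of
them $\ell x^2+c$ can replace $x$ as a local coordinate, and
\eqref{eq:even} gives the type. In case (b) we have $B(p)\ne0$, so only
the point with $x=0$ is singular. There $F=\text{unit}\cdot x^2+q$.

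In case (c) we have $c(p)=0$, and the only point over $p$ has $x=0$.
Give weight 2 to local coordinates $\xi,\eta$ at $p$ and weight 1 to
$x$. The initial form of $F$ is a quadratic form in $x^2,\xi,\eta$. It
is nondegenerate by \eqref{eq:even}, since $B$ has a node. Its
restriction to $x^2=0$ is nondegenerate, since $q$ has a node.
Completing squares brings it to the form $\xi'^2+\eta'^2+\kappa x^4$
with $\kappa\ne0$.
\end{proof}

Let $r^2=-2$, $\nu=\frac12+r$ and $\gamma=-\nu/9$. Define the linear
forms
\begin{align*}
 \ell&=w-2rz, & 18g&=(14+r)z+(4+8r)w,\\
 81m&=(-44+2r)z+(-28+16r)w, & 18n&=(22+8r)z+(14+r)w,\\
 \alpha&=m+\gamma w, & 18u&=(2+13r)z+(4+8r)w,
\end{align*}
and put $Q=g^2+\nu z^2$.

\begin{theorem}\label{thm:A3}
The singular locus of the quintic
\[
 \ell x^4+2y(y^2+Q+zw)x^2-(y^2+Q)(\alpha y^2+mn^2)=0,
\]
defined over $\Q(\sqrt{-2})$, consists of exactly 13 points of type
$A_3$.
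\end{theorem}

\begin{proof}
\noindent\textit{Step 1: the sextic $B$ splits.}
Put $a=2g-\nu w$. Comparing coefficients gives
\begin{equation}\label{eq:binary}
 a=2z+\gamma\ell,\quad Q=z^2+\ell m,\quad
 m(2z+w)-\gamma z^2=u^2,\quad Q+aw+w^2=n^2 .
\end{equation}
Write $Z=y^2+Q$ and set
\[
 R=\alpha Z+wu^2,\qquad B_1=Z-z^2,\qquad B_2=Z^2+awZ+w^2Q.
\]
By \eqref{eq:binary} we have $\ell\alpha=Q-z^2+(a-2z)w$ and
$\ell u^2=Q(2z+w)-z^2(w+a)$. Hence, as polynomials in $Z$,
\begin{equation}\label{eq:split}
 (Z-Q)(Z+zw)^2+\ell ZR=B_1B_2.
\end{equation}
On $y=0$ we have $Z=Q$, $B_1=\ell m$ and $B_2=Qn^2$, so
\eqref{eq:split} gives $R=mn^2$ there. Thus $R=\alpha y^2+mn^2$, and our
quintic has the form \eqref{eq:even} with
\[
 c=y(Z+zw),\qquad q=-ZR,\qquad B=B_1B_2.
\]
Put $G=z^2+gw$ and $G'=G-\nu w^2/4$. The definitions of $a$ and $Q$ give
\begin{equation}\label{eq:B2}
 B_2=(Z+gw)^2-\nu w^2B_1=(Z+aw/2)^2+\nu w^2G'.
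\end{equation}

\medskip
\noindent\textit{Step 2: the special points are distinct.}
We claim that the binary forms
\[
 z\,w\,(z+w)\,\ell\,m\,n\,u\,\alpha\,Q\,G\qquad\text{and}\qquad wG'
\]
have simple roots, and that $Q-w^2\ne0$ at the root of $n$. It suffices
to check this after applying the homomorphism $\Z[r,\frac16]\to\F_{17}$
with $r\mapsto7$. In the coordinate $t=w/z$ we get $\nu=-1$, $g=4+9t$,
and the following roots:
\[
\begin{array}{c|ccccccccc}
 \text{form}& z & w & z+w & \ell & m & n & u & \alpha & Q\\ \hline
 t & \infty & 0 & 16 & 14 & 4 & 6 & 1 & 8 & 7,\ 11
\end{array}
\]
The polynomial $G=1+4t+9t^2$ is irreducible, since its discriminant 14
is not a square modulo 17. The polynomial $G'=1+4t+5t^2$ has
discriminant $-4$. Finally, $Q-t^2$ takes the value 12 at $t=6$. This
proves the claim, which we use freely below.

\medskip
\noindent\textit{Step 3: the singularities of $q$.}
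The conic $Z=y^2+Q$ is smooth. The only singular point of the cubic
$R=\alpha y^2+mn^2$ is a node at $y=n=0$. The restriction of $R$ to the
conic is $wu^2$, and $t$ is a local coordinate on the conic where
$Q\neq0$. So the 2 curves cross transversally at the 2 points $Z=w=0$
and form tacnodes at the 2 points $Z=u=0$. At the tacnodes,
$c=yzw\ne0$. Thus $q$ has exactly 3 nodes and 2 tacnodes.

\medskip
\noindent\textit{Step 4: the singularities of $B$.}
The curve $B$ does not contain the point $z=w=0$. The conic
$B_1=y^2+\ell m$ is smooth. Where $y\neq0$, we may use $Z$ in place of
$y$ as a local coordinate. The second expression in \eqref{eq:B2} then
shows that the singular points of $B_2$ with $y\ne0$ are 2 nodes, at
$Z=w=0$. On $y=0$ we have $B_2=Qn^2$, so the only singular point there
is $y=n=0$. It is a node, because at this point
$\partial B_2/\partial(y^2)=2Q+aw=Q-w^2\ne0$.

By the first expression in \eqref{eq:B2}, the restriction of $B_2$ to
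the conic $B_1$ is $G^2$. The 2 curves therefore meet at 4 points, where
$y^2=-\ell m\neq0$ and $w\ne0$. Both curves are smooth at these points,
which are thus tacnodes of $B$. Moreover, $c=yz(z+w)\ne0$ there. So $B$
has exactly 4 tacnodes and 3 nodes, and its nodes are those of $q$.

None of the points found in Steps 3 and 4 lies on $\ell=0$. The 3 cases
of Lemma~\ref{lem:local} give $8+2+3=13$ points of type $A_3$, and there
are no other singular points.
\end{proof}

\subsection{Quintics with 8 points of type \texorpdfstring{$D_5$}{D5}
or 9 points of type \texorpdfstring{$D_4$}{D4}}

Let $\kappa\in\{0,2\}$, give weight 2 to variables $U,V$, and consider
\begin{equation}\label{eq:W}
 zU^2-wV^2+z^3w(z-\kappa w)=0.
\end{equation}
Choose $\varphi_i=V-\lambda_iU-p_i(z,w)$ for $i=1,2$, where
$\lambda_1\ne\lambda_2$ and the $p_i$ are quadratic forms with
\[
 p_1(1,0)=1,\qquad p_2(1,0)=-1,\qquad p_i(0,1)\ne0.
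\]
The equations $x^2=\varphi_1$ and $y^2=\varphi_2$ express $U,V$ as
quadratic forms in $x,y,z,w$, and turn \eqref{eq:W} into a quintic
$Y\subset\PP^3$. On the line $z=w=0$, the partial derivatives in $z$ and
$w$ are $U^2$ and $-V^2$. They have no common zero, so $Y$ is smooth
along this line. The rest of $Y$ is a $(\Z/2)^2$-cover of the surface
$W\subset\PP(1,1,2,2)\setminus\{z=w=0\}$ defined by \eqref{eq:W},
branched along the curves $\Gamma_i=\{\varphi_i=0\}$.

In the charts $w=1$ and $z=1$, the surface $W$ is given by
\[
 V^2=zU^2+z^3(z-\kappa)\qquad\text{and}\qquad
 f:=U^2-w(V^2-1+\kappa w)=0.
\]
It has 3 singular points. The point $P_0=\{z=U=V=0\}$ has type $D_5$ if
$\kappa=0$ and type $D_4$ if $\kappa=2$. It lies on neither branch
curve, so it gives 4 points of the same type on $Y$. The others are the
nodes $P_1,P_2$ at $w=U=0$, $V=\pm1$, and $P_i$ lies on $\Gamma_i$ only.
At the points of $z=0$ other than $P_0$, the functions $U,V$ are local
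coordinates and $dz=0$. Hence the $\Gamma_i$ are smooth there, and
transversal if they meet. From now on we set $z=1$.

Substituting $V=\lambda_iU+p_i$ into $f$ gives
\begin{equation}\label{eq:delta}
\begin{gathered}
 (1-\lambda_i^2w)f=\bigl((1-\lambda_i^2w)U-\lambda_iwp_i\bigr)^2-\delta_i,\\
 \delta_i:=w\bigl(p_i^2-(1-\lambda_i^2w)(1-\kappa w)\bigr).
\end{gathered}
\end{equation}
So $\Gamma_i$ can be singular only over a multiple root of $\delta_i$.
Replacing $p_1$ by $p_1+x^2$ in \eqref{eq:delta}, we see that the 2
points of $Y$ over $P_1$ have local equation
\[
 U'^2=\delta_1(w)+wx^2(2p_1+x^2).
\]
They have type $D_{k+1}$ if $\delta_1$ vanishes to order $k\ge3$ at
$w=0$. The same holds for $P_2$ and $\delta_2$. Any further singular
point of $Y$ lies over a point where some $\Gamma_i$ is singular or
where $\Gamma_1,\Gamma_2$ are not transversal.

\begin{theorem}\label{thm:D}
There is a quintic whose singular locus consists of exactly 8 points of
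type $D_5$, and a quintic whose singular locus consists of exactly 9
points of type $D_4$.
\end{theorem}

\begin{proof}
For the first surface take $\kappa=0$, $\lambda_1=-\lambda_2=2$ and
$p_1=-p_2=1-2w-2w^2$. Then $\delta_1=\delta_2=4w^4(2+w)$, so there are
$4+2+2$ points of type $D_5$ over $P_0,P_1,P_2$, and the $\Gamma_i$ are
smooth elsewhere. The scheme $\Gamma_1\cap\Gamma_2$ is given by $V=0$,
$U=-p_1/2$ and $1+8w^3+4w^4=0$. This polynomial has simple roots, so the
intersection is transversal.

For the second surface put $\rho=\sqrt2$ and $b=10+4\rho$, and take
$\kappa=2$,
\[
 \lambda_1=\rho,\quad p_1=1-2w+2w^2,\qquad
 \lambda_2=4+\rho,\quad p_2=-1+bw-8w^2.
\]
Since $\lambda_2^2=2b-2$, we find
\[
 \delta_1=4w^3(1-w)^2,\qquad
 \delta_2=w^3\bigl((8w-b)^2-4(b-5)\bigr).
\]
The last factor has 2 distinct nonzero roots. Thus there are 8 points of
type $D_4$ over $P_0,P_1,P_2$. The only other singular point of either
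branch curve is a node $P_3$ of $\Gamma_1$, over $w=1$.

By \eqref{eq:delta}, the normalization of $\Gamma_1$ is parametrized by
\[
 w=\sigma^2,\qquad
 U=\frac{\sigma^2(2\sigma^3-2\rho\sigma^2+\rho)}{1-\rho\sigma},
\]
and the 2 branches at $P_3$ correspond to $\sigma=\pm1$. On $\Gamma_1$
we have
\begin{align*}
 \varphi_2=\varphi_2-\varphi_1&=-4U+2-(12+4\rho)w+10w^2\\
 &=\frac{2(1-\sigma)^2(1+\sigma)
   \bigl(1+(1-\rho)\sigma-(4+5\rho)\sigma^2\bigr)}{1-\rho\sigma}.
\end{align*}
The quadratic factor has simple roots, different from $0,\pm1,1/\rho$.
So $\Gamma_1$ and $\Gamma_2$ are transversal away from $P_3$. At $P_3$,
the function $\varphi_2$ vanishes to orders 1 and 2 on the branches of
$\Gamma_1$. Hence there are local coordinates $s,\varphi_2$ on $W$ in
which $\varphi_1=\text{unit}\cdot s(\varphi_2-s^2)$. The unique point of
$Y$ over $P_3$ has equation $x^2=\text{unit}\cdot s(y^2-s^2)$, and is
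the 9th point of type $D_4$.
\end{proof}

\section{Non-existence of quintics with 10 points of type
\texorpdfstring{$D_4$}{D4}}\label{sec:nonexistence}

\subsection{The binary code has dimension at most 4}

Suppose that $Y$ is a quintic with only Du Val singularities, 10 of
which have type $D_4$. Let $S$ be its minimal resolution and $H=K_S$ the
pullback of the hyperplane class. Then $H^2=5$ and $\chi(\OO_S)=5$. By
simultaneous resolution, $S$ is diffeomorphic to a smooth quintic
(cf.\ \cite[\S3.1]{BRR}). In particular, $S$ is simply connected and
$\Lambda=H^2(S,\Z)$ is unimodular of signature $(9,44)$.

For nodal quintics the next lemma is due to Beauville \cite{Beauville}.
We give a proof that allows arbitrary Du Val singularities.

\begin{lemma}\label{lem:even}
If a sum $E$ of $n>0$ disjoint $(-2)$-curves on $S$ is divisible by 2 in
$\Lambda$, then $n\ge16$.
\end{lemma}

\begin{proof}
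Write $E\equiv2L$. Since $E$ is reduced and $h^0(E)=1$, neither $L$ nor
$-L$ is effective. Riemann--Roch and Serre duality give
\[
 h^0(H+L)\ge\chi(-L)=5-n/4.
\]
It remains to show that $h^0(H+L)\le1$.

A general $C\in|H|$ is a smooth plane quintic disjoint from $E$, so
$\eta=L|_C$ satisfies $2\eta\equiv0$. The preimage of $C$ in the double
cover branched along $E$ is nef and big, hence connected. Thus
$\eta\not\equiv0$. As $h^0(L)=0$, the space $H^0(H+L)$ injects into
$H^0(C,H|_C+\eta)$.

Suppose that the latter has dimension at least 2, and let $D$ be a
divisor of the corresponding system. Then $\deg D=5$ and
$K_C-D\equiv D$, so $D$ lies on a pencil of conics. By B\'ezout's
theorem this pencil has a fixed line. The residual lines have a single
common point, so the fixed line contains a subdivisor of $D$ of degree
4. Hence $\eta\equiv p'-p$ for 2 points $p,p'\in C$. These points are
distinct and $2p\equiv2p'$, which is impossible because $C$ is not
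hyperelliptic.
\end{proof}

Let $R\subset\Lambda$ be the lattice spanned by the 40 exceptional
curves over the 10 points, and let $\overline R$ be its primitive
closure. The code of the configuration is
\[
 \calC=\overline R/R\subset R^*/R=(\F_2^2)^{10}.
\]
The weight of a word is the number of its nonzero components in
$\F_2^2$. Put $k=\dim_{\F_2}\calC$. Each of the 3 nonzero classes in a
factor $\F_2^2$ is represented by half the sum of 2 end curves of the
corresponding $D_4$ configuration. Such a vector has square $-1$, so
\begin{equation}\label{eq:integral}
 2v\in R\quad\text{and}\quad v^2\in\Z\qquad\text{for all }v\in R^*.
\end{equation}

\begin{proposition}\label{prop:k}
One has $k\le4$.
\end{proposition}

\begin{proof}
A nonzero word of weight $j$ gives $2j$ disjoint $(-2)$-curves whose sum
is divisible by 2. Hence $j\ge8$ by Lemma~\ref{lem:even}. Each of the 10
components is nonzero on at most $3/4$ of the words. Adding up all the
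weights gives $8(2^k-1)\le10\cdot\frac34\cdot2^k$, that is, $2^k\le16$.
\end{proof}

\subsection{The orthogonal complement gives a contradiction modulo 5}

We use Milgram's formula \cite[Appendix~4]{MH}. For a nondegenerate even
lattice $N$ of signature $(n_+,n_-)$, it states that
\begin{equation}\label{eq:Milgram}
 \sum_{\xi\in N^*/N}e^{\pi\ii\,\xi^2}
 =|N^*/N|^{1/2}\,e^{2\pi\ii(n_+-n_-)/8}.
\end{equation}

\begin{theorem}\label{thm:noD4}
No quintic with only Du Val singularities has 10 points of type $D_4$.
\end{theorem}

\begin{proof}
Keep the notation above. Put $M=\overline R\oplus\Z H$ and let
$T=M^\perp\subset\Lambda$. The lattice $T$ has rank 12 and signature
$(8,4)$. Every $\lambda\in\Lambda$ has an orthogonal decomposition
\begin{equation}\label{eq:decomp}
 \lambda=tH+v+\tau,\qquad t=\tfrac15\,\lambda\cdot H,\quad
 v\in R^*,\quad\tau\in T^*.
\end{equation}
If $2\tau\in T$, then $2tH\in\Lambda$ by \eqref{eq:integral}. Since $H$
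is primitive and $5t\in\Z$, we obtain
\begin{equation}\label{eq:t}
 2\tau\in T\ \Longrightarrow\ t\in\Z.
\end{equation}
The case $\tau=0$ shows that $M$ is primitive. Since $\Lambda$ is
unimodular, the projection $\Lambda\to T^*$ is surjective and
\[
 T^*/T\simeq M^*/M\simeq(\Z/2)^{20-2k}\oplus\Z/5
\]
(see \cite[\S1.6]{Nikulin}).

\medskip
\noindent\textit{Step 1: the lattice $T$ is twice an even lattice.}
The 2-torsion of $T^*/T$ is contained in $\frac12T/T$, which has order
$2^{12}$. By Proposition~\ref{prop:k}, we must have $k=4$ and
$\frac12T\subset T^*$. Given $\xi\in T$, choose $\lambda$ with
$\tau=\xi/2$ in \eqref{eq:decomp}. By \eqref{eq:integral} and
\eqref{eq:t},
\[
 \xi^2/4=\lambda^2-5t^2-v^2\in\Z.
\]
Let $N$ be the group $T$ with the form
$\langle\xi,\xi'\rangle=\frac12\,\xi\cdot\xi'$. Then $N$ is an even
lattice of signature $(8,4)$, with $N^*=2T^*$ and $N^*/N\simeq\Z/5$. A
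generator $\xi_0$ of this quotient satisfies
$\langle\xi_0,\xi_0\rangle=2a/5$, where $a$ is an integer prime to 5.

\medskip
\noindent\textit{Step 2: the signature makes $a$ a non-square.}
Applying \eqref{eq:Milgram} to $N$ and evaluating the Gauss sum, we get
\[
 \Bigl(\frac a5\Bigr)\sqrt5=\sum_{j=0}^4e^{2\pi\ii aj^2/5}=-\sqrt5 .
\]
So $a$ is not a square modulo 5.

\medskip
\noindent\textit{Step 3: the class $H$ makes $a$ a square.}
Choose $\lambda\in\Lambda$ with $\lambda\cdot H=1$. In
\eqref{eq:decomp} we then have $t=1/5$, so
$\tau^2\equiv-1/5\pmod\Z$. The vector $2\tau\in N^*$ is congruent modulo
$N$ to some $j\xi_0$. Hence
\[
 -\tfrac45\equiv4\tau^2=2\langle2\tau,2\tau\rangle
 \equiv\tfrac45\,aj^2\pmod\Z.
\]
Thus $aj^2\equiv-1\equiv2^2\pmod5$, which contradicts Step 2.
\end{proof}

\subsection{The maximal numbers}

We normalize the spectrum of an isolated surface singularity in $\C^3$
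to lie in $(0,3)$, so that it is symmetric about $3/2$. Varchenko's
theorem \cite{Varchenko} says that, for a quintic with isolated
singularities and any open interval $I$ of length 1, the total number of
local spectral numbers in $I$ is at most
\[
 \#\bigl\{(i,j,l)\in\{1,2,3,4\}^3:(i+j+l)/5\in I\bigr\}.
\]
For $I=(1,2)$, $(\frac65,\frac{11}5)$, $(\frac95,\frac{14}5)$ and
$(\frac{12}5,\frac{17}5)$, this number is $44$, $40$, $10$ and $0$,
respectively.

\begin{theorem}\label{thm:main}
The maximal numbers of singular points of types $A_3$, $A_4$, $D_4$ and
$D_5$ on a normal complex quintic surface in $\PP^3$ are $13$, $11$, $9$
and $8$, respectively. Each is attained by a quintic with no other
singularities.
\end{theorem}

\begin{proof}
The examples are given by Theorems~\ref{thm:A4}, \ref{thm:A3} and
\ref{thm:D}. The spectrum $\{\frac54,\frac32,\frac74\}$ of $A_3$ lies in
$(\frac65,\frac{11}5)$, so there are at most $\lfloor40/3\rfloor=13$
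such points. The whole spectrum of a Du Val singularity lies in $(1,2)$.
This gives the bounds $44/4=11$ for $A_4$ and $\lfloor44/5\rfloor=8$ for
$D_5$.

Suppose that a normal quintic has 10 points of type $D_4$. Each has
spectrum $\{\frac76,\frac32,\frac32,\frac{11}6\}$, so together they
exhaust the bound for $(\frac95,\frac{14}5)$. As the bound for
$(\frac{12}5,\frac{17}5)$ is 0, all spectral numbers of any other
singular point are at most $9/5$. By symmetry they are all greater than
1. The geometric genus of the singularity is the number of spectral
numbers that are at most 1 \cite{Saito}, so the point is a rational
hypersurface singularity. Hence all singularities of the quintic are Du
Val, contrary to Theorem~\ref{thm:noD4}.
\end{proof}

\begin{corollary}
The maximal total Milnor number of a quintic surface with only Du Val
singularities is 44.
\end{corollary}

\begin{proof}
The upper bound comes from the interval $(1,2)$, and the surface of
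Theorem~\ref{thm:A4} attains it.
\end{proof}

\end{document}
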